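\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{enumerate}

\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Or}{\operatorname{O}}
\renewcommand{\S}{\operatorname{S}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\Large \bf Harmonic theta series modulo 19 \\[2mm]
and the Kodaira dimension of $\mathcal{A}_6$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

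\vspace*{10mm}
\noindent
We give a short proof, without computer calculations, of the theorem of Dittmann, Salvati Manni and Scheithauer that $\A_6$ has non-negative Kodaira dimension. The required cusp form of weight $14$ is non-zero because one of its Fourier coefficients is prime to $19$. The same congruence yields a basis of $\S_{14}(\Sp_{12}(\Z))$ made up of harmonic theta series.

\vspace*{10mm}
\section{Introduction}

Theta series with harmonic coefficients are a rich source of Siegel cusp forms. Their Fourier coefficients are long sums with much cancellation, so that it is often hard to decide whether such a series vanishes. In this paper we approach this question in degree $6$ and weight $14$ by reduction modulo $19$. If $L$ is an even unimodular lattice of rank $24$, then a certain average of harmonic theta series of $L$ has Fourier coefficients
\[  a_L(T) \equiv \det(T) \, r_L(T) \mod 19  \]
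where $r_L(T)$ is the number of $6$-tuples in $L$ with Gram matrix $T$ (see Proposition \ref{congruence}). This follows from the Cauchy--Binet formula and the congruence $\binom{18}{s} \equiv (-1)^s \bmod 19$. It replaces the evaluation of an oscillating sum by a count of lattice vectors.

The main application concerns the moduli space $\A_n$ of principally polarized complex abelian varieties of dimension $n$. By the work of Tai \cite{Tai}, Freitag \cite{F} and Mumford \cite{Mum} this variety is of general type if $n \geq 7$. Its unirationality is classical for $n \leq 3$ and is due to Clemens \cite{C} for $n=4$ and to Donagi \cite{D}, Mori and Mukai \cite{MoMu} and Verra \cite{V} for $n=5$. Dittmann, Salvati Manni and Scheithauer \cite{DSS} proved that $\A_6$ has non-negative Kodaira dimension. They observed that, by a criterion of Tai, a harmonic theta series of degree $6$ and weight $14$ of the Leech lattice $\Lambda$ gives a bicanonical form. The difficulty is to show that one of these series is non-zero. They do this by computer, determining the stabilizer of a suitable isotropic subspace in $\Or(\Lambda)$ and summing over recursively constructed double cosets. In a recent preprint Wang \cite{W} shows that the Kodaira dimension is exactly $0$. He takes the non-vanishing from \cite{DSS}, and we know of no other proof of it. We keep the reduction to the Leech lattice and remove the computation. For a matrix $T$ of determinant $192$ a few lines suffice to see that
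\[  r_{\Lambda}(T) = 398034000 \cdot 46 \cdot 44 \cdot 42 \cdot 40 \cdot 4 \, . \]
No factor is divisible by $19$, and the theorem follows (see Theorems \ref{leech} and \ref{kodairadim}).

We also recover the result of \cite{DSS} that $\S_{14}(\Sp_{12}(\Z))$ has a basis of harmonic theta series (see Theorem \ref{basis}). The nine lattices and all but one of the test matrices are taken from the table of Fourier coefficients in \cite{DSS}, whose entries we neither use nor recompute. As in that paper, the step from linear independence to a basis requires Ta\"ibi's computation of the dimension \cite{T}. The bound for the Kodaira dimension does not depend on it.

Multiplication of the Fourier coefficients by $\det(T)$ is, up to normalization, the theta operator of B\"ocherer and Nagaoka \cite{BN}. In general it raises the weight modulo $p$ by $p+1$, which here would give $32$ instead of $14$. Such drops of the weight are studied by Raum and Richter \cite{RR}. Closest to our congruence is the result of Nagaoka and Takemori \cite{NT} that the theta operator annihilates the degree $2$ theta series of $\Lambda$ modulo $23$. One of their proofs also passes through a congruence with a cusp form. Chenevier and Ta\"ibi \cite{CT} gave a direct proof that four harmonic theta series of $\Lambda$ of weight $13$ are non-zero. They too single out one sublattice of $\Lambda$, but evaluate its coefficient exactly by means of invariant alternating forms.

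Section 2 fixes the notation. The congruence is proved in section 3. In section 4 we apply it first to the Leech lattice and then to eight other Niemeier lattices. The consequences for $\A_6$ are drawn in section 5.

\section{Siegel modular forms}

In this section we collect the definitions and the classical result on theta series that we need. A general reference is \cite{F}.\\[-2mm]

Let $H_n$ be the Siegel upper halfspace of degree $n \geq 2$. A Siegel modular form of degree $n$ and weight $k$ is a holomorphic function $f$ on $H_n$ with
\[  f\big((AZ+B)(CZ+D)^{-1}\big) = \det(CZ+D)^k f(Z)  \]
for all $\left( \begin{smallmatrix} A & B \\ C & D \end{smallmatrix} \right) \in \Sp_{2n}(\Z)$. It can be expanded as
\[  f(Z) = \sum_T a(T) e^{\pi i \tr(TZ)}  \]
where $T$ ranges over the positive semidefinite symmetric integral matrices of size $n$ with even diagonal. We write $m(T)$ for the minimum of $\frac{1}{2} v^T T v$ on $\Z^n \backslash \{0\}$. The vanishing order $m(f)$ of $f \neq 0$ is the least value of $m(T)$ with $a(T) \neq 0$. The forms of weight $k$ and positive vanishing order make up, together with $0$, the space $\S_k(\Sp_{2n}(\Z))$ of cusp forms.

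Let $V$ be a euclidean vector space. We extend its scalar product bilinearly to $V_{\C} = V \otimes_{\R} \C$ and call $(v,v)$ the norm of $v$. For $x,y \in V_{\C}^n$ let $Q(x,y)$ be the matrix with entries $(x_j,y_l)$, and let $Q(x) = Q(x,x)$ be the Gram matrix of $x$. The representation numbers of a lattice $L \subset V$ are
\[  r_L(T) = | \{ x \in L^n \, | \, Q(x) = T \} | \, . \]
The following is standard (see \cite{F}, chapter III, section 3).

\begin{prp} \label{theta}
Let $L \subset V$ be an even unimodular lattice of rank $m = \dim(V)$ and $k$ a positive integer. If $h \in V_{\C}^n$ satisfies $Q(h) = 0$ and $Q(h,\ov{h}) > 0$, then the harmonic theta series
\[  \theta_{L,h,k}(Z) = \sum_{x \in L^n} \det(Q(x,h))^k e^{\pi i \tr(Q(x)Z)}  \]
lies in $\S_{m/2+k}(\Sp_{2n}(\Z))$.
\end{prp}

\section{Fourier coefficients of harmonic theta series modulo $19$}

In this section we average the series $\theta_{L,h,2}$ over a finite set of tuples $h$ and reduce the result modulo $19$.\\[-2mm]

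Let $V$ have dimension $24$ and fix an orthonormal basis $e_1, \ldots, e_{24}$. The letter $I$ will always denote a $6$-element subset of $\{1,\ldots,24\}$. For $x \in V^6$ we put
\[  d_I(x) = \det\big(Q(x,(e_l)_{l \in I})\big)^2 \, . \]
This number does not depend on the ordering of $I$. The $d_I(x)$ are the squares of the maximal minors of the coordinate matrix of $x$, so the Cauchy--Binet formula reads
\begin{equation} \label{cb}
\sum_I d_I(x) = \det(Q(x)) \, .
\end{equation}

Let $A = \{1,\ldots,6\}$ and $B = \{7,\ldots,24\}$. To an injection $\sigma : A \to B$ and signs $\varepsilon \in \{\pm 1\}^A$ we attach the tuple $h \in V_{\C}^6$ with
\[  h_j = e_j + i \varepsilon_j e_{\sigma(j)} \, . \]
Then $Q(h) = 0$, and $Q(h,\ov{h})$ is twice the identity matrix. Let $\cH$ be the set of these tuples.

\begin{lem} \label{mean}
Write $s(I) = |I \cap B|$. Then for all $x \in V^6$
\[  \frac{1}{|\cH|} \sum_{h \in \cH} \det(Q(x,h))^2
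    = \sum_I (-1)^{s(I)} \binom{18}{s(I)}^{-1} d_I(x) \, . \]
\end{lem}

\noindent
{\em Proof:}
For $S \subset A$ let $\varepsilon_S = \prod_{j \in S} \varepsilon_j$, and let $e^{S,\sigma}$ be the tuple obtained from $(e_1,\ldots,e_6)$ by replacing $e_j$ with $e_{\sigma(j)}$ for each $j \in S$. The determinant is linear in each $h_j$, so that
\[  \det(Q(x,h)) = \sum_{S \subset A} i^{|S|} \, \varepsilon_S \det(Q(x,e^{S,\sigma})) \, . \]
We square this equation and average over $\varepsilon$. The mean of $\varepsilon_S \varepsilon_{S'}$ is $1$ for $S = S'$ and $0$ otherwise. Hence we are left with
\[  \sum_{S \subset A} (-1)^{|S|} \, d_{(A \backslash S) \cup \sigma(S)}(x) \, . \]
Now we average over $\sigma$. For fixed $S$, each of the $\binom{18}{|S|}$ sets $J \subset B$ with $|J| = |S|$ occurs equally often as $\sigma(S)$. Every $I$ equals $(A \backslash S) \cup J$ for exactly one such pair $(S,J)$, and then $|S| = s(I)$. This gives the formula. \eop\\[-1.5mm]

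The coefficients in the lemma are the values of a well-known discrete harmonic function on $6$-element sets (cf.\ \cite{De}).

Let $\Z_{(19)}$ be the ring of rational numbers with denominator prime to $19$. Congruences modulo $19$ are understood in this ring. Let $L \subset V$ be an even unimodular lattice of rank $24$. We say that the basis $e_1,\ldots,e_{24}$ is adapted to $L$ if $d_I(x) \in \Z_{(19)}$ for all $I$ and all $x \in L^6$. Having chosen such a basis, we define
\[  f_L = \frac{1}{|\cH|} \sum_{h \in \cH} \theta_{L,h,2} \, . \]
This function is in $\S_{14}(\Sp_{12}(\Z))$ by Proposition \ref{theta}.

\begin{prp} \label{congruence}
The Fourier coefficients $a_L(T)$ of $f_L$ lie in $\Z_{(19)}$ and satisfy
\[  a_L(T) \equiv \det(T) \, r_L(T) \mod 19 \, . \]
\end{prp}

\noindent
{\em Proof:}
For $0 \leq s \leq 6$ we have
\[  \binom{18}{s} = \prod_{l=1}^{s} \frac{19-l}{l} \equiv (-1)^s \mod 19 \, . \]
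Therefore the coefficient of each $d_I(x)$ in Lemma \ref{mean} lies in $\Z_{(19)}$ and is congruent to $1$. For $x \in L^6$ it follows from (\ref{cb}) that the mean of $\det(Q(x,h))^2$ lies in $\Z_{(19)}$ and is congruent to $\det(Q(x))$. Summing over the $r_L(T)$ tuples with $Q(x) = T$ we obtain the assertion. \eop

\section{A basis of $\S_{14}(\Sp_{12}(\Z))$}

In this section we show that $f_L$ is non-zero for the Leech lattice. This is all that is needed in section 5. Afterwards we complete this form to a basis of $\S_{14}(\Sp_{12}(\Z))$.\\[-2mm]

We use the usual model of the Leech lattice $\Lambda$. Its vectors have the form $\frac{1}{\sqrt{8}} \sum y_l e_l$ with integers $y_l$, which we call their coordinates. In particular $8^6 d_I(x) \in \Z$ for $x \in \Lambda^6$, so the basis $e_1,\ldots,e_{24}$ is adapted to $\Lambda$. The lattice $\Lambda$ is even and unimodular of minimal norm $4$. Recall that the binary Golay code has minimal weight $8$ and that the supports of its words of weight $8$ are called octads. We need three classical facts (see \cite{CS}, chapter 4, section 11 and chapter 10, sections 2 and 3).

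\begin{enumerate}[(a)]
\item Any five of the $24$ positions lie in exactly one octad.
\item The vectors of norm $4$ in $\Lambda$ are all vectors of shape $(\pm 4^2, 0^{22})$, the vectors of shape $(\pm 2^8, 0^{16})$ which are supported on an octad and have an even number of minus signs, and certain vectors with only odd coordinates.
\item There are $398034000 = 2^4 \cdot 3^7 \cdot 5^3 \cdot 7 \cdot 13$ vectors of norm $8$ in $\Lambda$. They form a single orbit under $\Or(\Lambda)$, which contains $(8,0^{23})$.
\end{enumerate}

Define
\[
T_1 = \begin{pmatrix}
8&4&4&4&4&2\\
4&4&2&2&2&2\\
4&2&4&2&2&2\\
4&2&2&4&2&2\\
4&2&2&2&4&2\\
2&2&2&2&2&4
\end{pmatrix} \, .
\]
This is a Gram matrix of the rescaled root lattice $E_6(2)$. Its determinant is $192 = 2^6 \cdot 3$.

\begin{lem} \label{count}
We have $r_{\Lambda}(T_1) = 398034000 \cdot 46 \cdot 44 \cdot 42 \cdot 40 \cdot 4$.
\end{lem}

\noindent
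{\em Proof:}
We count the $x \in \Lambda^6$ with $Q(x) = T_1$. By (c) there are $398034000$ choices for $x_1$, and in counting their extensions we may assume $x_1 = (8,0^{23})$. Then $(x_1,v)$ is the first coordinate of $v$.

The vectors $x_2,\ldots,x_5$ have norm $4$ and first coordinate $4$. By (b) this means that each of them has exactly one further non-zero coordinate, equal to $\pm 4$. Two such vectors have scalar product $2$ if and only if these coordinates are in different positions. This leaves $46 \cdot 44 \cdot 42 \cdot 40$ choices for $(x_2,\ldots,x_5)$.

The vector $x_6$ has norm $4$ and first coordinate $2$, so it is of shape $(\pm 2^8,0^{16})$. For $2 \leq j \leq 5$ the condition $(x_j,x_6) = 2$ says that $x_6$ agrees with $x_j/2$ at the second non-zero position of $x_j$. Thus five non-zero coordinates of $x_6$ are prescribed. By (a) they determine the octad. The other three signs are subject only to the parity condition in (b), which leaves $4$ choices. \eop

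\begin{thm} \label{leech}
The form $f_{\Lambda} \in \S_{14}(\Sp_{12}(\Z))$ is non-zero and has vanishing order $2$.
\end{thm}

\noindent
{\em Proof:}
Neither $\det(T_1)$ nor $r_{\Lambda}(T_1)$ is divisible by $19$. Hence $a_{\Lambda}(T_1) \neq 0$ by Proposition \ref{congruence}. Only linearly independent tuples $x \in \Lambda^6$ contribute to $f_{\Lambda}$, and for these $m(Q(x)) \geq 2$ because $\Lambda$ has minimal norm $4$. Since $T_1$ has a diagonal entry $4$, the vanishing order is exactly $2$. \eop\\[-1.5mm]

We turn to the other Niemeier lattices. For their description see \cite{CS}, chapters 16 and 18.

\begin{lem} \label{adapted}
Every even unimodular lattice $L \subset V$ of rank $24$ has an adapted basis.
\end{lem}

\noindent
{\em Proof:}
A non-zero unimodular lattice over the local ring $\Z_{(19)}$ contains a vector whose norm is a unit, since otherwise all scalar products would be divisible by $19$. This vector spans an orthogonal summand. By induction $L \otimes \Z_{(19)}$ has an orthogonal basis $v_1,\ldots,v_{24}$ whose norms are units. Put $e_l = v_l/\sqrt{(v_l,v_l)}$. Then
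\[  d_I(x) = \det\big(Q(x,(v_l)_{l \in I})\big)^2 \, \prod_{l \in I} (v_l,v_l)^{-1}  \]
is in $\Z_{(19)}$ for all $x \in L^6$. \eop\\[-1.5mm]

Let $N_1 = \Lambda$, and let $N_2,\ldots,N_9$ be the Niemeier lattices with the root systems listed below. We choose an adapted basis for each of them. Let $T_2$ be the Gram matrix of five mutually orthogonal vectors of norm $2$ and a vector of norm $4$ which has scalar product $1$ with each of the five. For $j \geq 3$ let $T_j$ be a Gram matrix of the root lattice given in the table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c}
j         & 2        & 3        & 4     & 5      & 6      & 7     & 8     & 9     \\ \hline
N_j       & A_1^{24} & A_2^{12} & A_3^8 & A_4^6  & D_4^6  & A_6^4 & D_6^4 & E_6^4 \\
T_j       & T_2      & A_2^3    & A_3^2 & A_4A_2 & D_4A_2 & A_6   & D_6   & E_6   \\
\det(T_j) & 48       & 27       & 16    & 15     & 12     & 7     & 4     & 3
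\end{array}
\]

\begin{lem} \label{triangular}
We have $r_{N_j}(T_l) = 0$ for $j < l$, and $r_{N_j}(T_j)$ is prime to $19$ for all $j$.
\end{lem}

\noindent
{\em Proof:}
For $j \geq 2$ the irreducible components of the root system of $N_j$ all have the same type $X_j$. The systems $X_2,\ldots,X_9$ have $2, 6, 12, 20, 24, 42, 60, 72$ roots, and $N_1$ has none. For $l \geq 2$ the lattice with Gram matrix $T_l$ contains $X_l$, and an isometric embedding into $N_j$ has to map $X_l$ into a single component. For $j < l$ there are too few roots for this.

The number $r_{N_1}(T_1)$ is prime to $19$ by Lemma \ref{count}. The lattice $N_2$ consists of the vectors $y/\sqrt{2}$ where $y \in \Z^{24}$ reduces modulo $2$ to a word of the Golay code. It has $48 \cdot 46 \cdot 44 \cdot 42 \cdot 40$ ordered quintuples of mutually orthogonal roots. For the sixth vector $y/\sqrt{2}$, five entries of $y$ have prescribed values $\pm 1$, and $\sum y_l^2 = 8$. So $y$ has entries $\pm 1$ on the octad through these five positions and vanishes elsewhere. Three signs are free, and therefore $r_{N_2}(T_2) = 48 \cdot 46 \cdot 44 \cdot 42 \cdot 40 \cdot 8$.

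For $j \geq 3$ we write $r_{N_j}(T_j)$ as the order of the automorphism group of $T_j$ times the number of sublattices of $N_j$ of this type. The first factor is prime to $19$ because $\GL_6(\Z)$ has no element of order $19$. A summand of type $X_j$ fills a whole component, and the lattices $A_4$ and $D_4$ contain $10$ and $16$ sublattices of type $A_2$, respectively. Hence for $j = 3,\ldots,9$ the second factor is
\[  \binom{12}{3}, \quad \binom{8}{2}, \quad 6 \cdot 5 \cdot 10, \quad 6 \cdot 5 \cdot 16, \quad 4, \quad 4, \quad 4 \, . \]
These numbers are prime to $19$ as well. \eop\\[-1.5mm]

By \cite{T}, section 5.5, Table 3 the space $\S_{14}(\Sp_{12}(\Z))$ has dimension $9$. We deduce

\begin{thm} \label{basis}
The forms $f_{N_1},\ldots,f_{N_9}$ are a basis of $\S_{14}(\Sp_{12}(\Z))$. There are tuples $h^{(1)},\ldots,h^{(9)}$ such that the harmonic theta series $\theta_{N_j,h^{(j)},2}$ are also a basis. Every form in this space of vanishing order at least $2$ is a multiple of $f_{\Lambda}$.
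\end{thm}

\noindent
{\em Proof:}
By Proposition \ref{congruence} and Lemma \ref{triangular} the matrix $M = (a_{N_j}(T_l))$ is triangular modulo $19$ with units on the diagonal. Hence $\det(M) \neq 0$, which proves the first statement.

The $j$-th row of $M$ is the mean of the corresponding rows of Fourier coefficients of the series $\theta_{N_j,h,2}$. So by multilinearity $\det(M)$ is the mean of the determinants obtained by choosing one tuple $h^{(j)}$ for each $j$. At least one of them is non-zero. This proves the second statement.

Finally suppose that $f = \sum c_j f_{N_j}$ has vanishing order at least $2$. For $l \geq 2$ we have $m(T_l) = 1$, so the coefficients of $f$ and $f_{\Lambda}$ at $T_l$ vanish. The submatrix of $M$ with indices $j,l \geq 2$ is invertible for the same reason as $M$. Therefore $c_2 = \ldots = c_9 = 0$. \eop\\[-1.5mm]

In particular $f_{\Lambda}$ is proportional to the series for the Leech lattice in \cite{DSS}. The table in Theorem 4.2 of that paper offers an independent test of our congruence. For $N_3$ and $T = A_2^3$, $A_2^2A_1^2$, $A_2A_1^4$, $A_1^6$ the numbers $\det(T) \, r_{N_3}(T)$ are proportional to $1$, $36$, $1152$, $32256$. The coefficients computed there are $1$, $-2$, $12$, $-120$, and the two sequences agree modulo $19$.

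\section{A lower bound for the Kodaira dimension of $\mathcal{A}_6$}

In this section we pass from Theorem \ref{leech} to the geometry of $\A_6$. This step is the same as in \cite{DSS}.\\[-2mm]

Let $X$ be a smooth projective variety birational to $\A_n = \Sp_{2n}(\Z) \backslash H_n$ and $\omega_X$ its canonical bundle. By definition $\A_n$ has non-negative Kodaira dimension if $H^0(X,\omega_X^k) \neq 0$ for some $k > 0$. This condition does not depend on the choice of $X$.

If $f$ is a Siegel modular form of degree $n$ and weight $(n+1)k$, then
\[  \eta_f = f(Z) \Big( \bigwedge_{1 \leq j \leq l \leq n} dz_{jl} \Big)^{\otimes k}  \]
is invariant under $\Sp_{2n}(\Z)$. It therefore defines a section of $\omega_X^k$ over a dense open subset of $X$. We use Tai's extension theorem (see \cite{Tai} and \cite{F}, Satz III.5.24).

\begin{prp} \label{tai}
Let $n \geq 5$ and $k \geq 1$. If $f$ is a Siegel modular form of degree $n$ and weight $(n+1)k$ with $m(f) \geq k$, then $\eta_f$ is holomorphic on all of $X$.
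\end{prp}

By Theorem \ref{leech} the form $f_{\Lambda}$ is non-zero and satisfies these hypotheses with $n = 6$ and $k = 2$. This proves

\begin{thm} \label{kodairadim}
Every smooth projective model of $\A_6$ carries a non-zero bicanonical form. In particular $\A_6$ has non-negative Kodaira dimension.
\end{thm}

A smooth projective unirational variety over $\C$ has no non-zero pluricanonical forms. Together with the results for $n \neq 6$ quoted in the introduction this gives

\begin{cor}
The variety $\A_n$ is unirational for $n \leq 5$ and for no other $n$.
\end{cor}

\begin{thebibliography}{mmmmx}

\bibitem[BN]{BN} S.\ B\"ocherer, S.\ Nagaoka, {\em On mod $p$ properties of Siegel modular forms}, Math.\ Ann.\ {\bf 338} (2007), 421--433

\bibitem[C]{C} C.\ H.\ Clemens, {\em Double solids}, Adv.\ in Math.\ {\bf 47} (1983), 107--230

\bibitem[CS]{CS} J.\ H.\ Conway, N.\ J.\ A.\ Sloane, {\em Sphere packings, lattices and groups}, Grundlehren der Math.\ Wiss.\ {\bf 290}, 3rd ed., Springer, New York, 1999

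\bibitem[CT]{CT} G.\ Chenevier, O.\ Ta\"ibi, {\em Siegel modular forms of weight $13$ and the Leech lattice}, arXiv:1907.08781

\bibitem[De]{De} P.\ Delsarte, {\em Hahn polynomials, discrete harmonics, and $t$-designs}, SIAM J.\ Appl.\ Math.\ {\bf 34} (1978), 157--166

\bibitem[Do]{D} R.\ Donagi, {\em The unirationality of $\A_5$}, Ann.\ of Math.\ (2) {\bf 119} (1984), 269--307

\bibitem[DSS]{DSS} M.\ Dittmann, R.\ Salvati Manni, N.\ R.\ Scheithauer, {\em Harmonic theta series and the Kodaira dimension of $\A_6$}, Algebra Number Theory {\bf 15} (2021), 271--285, arXiv:1909.07062

\bibitem[F]{F} E.\ Freitag, {\em Siegelsche Modulfunktionen}, Grundlehren der Math.\ Wiss.\ {\bf 254}, Springer, Berlin, 1983

\bibitem[M]{Mum} D.\ Mumford, {\em On the Kodaira dimension of the Siegel modular variety}, Algebraic geometry--Open problems (Ravello, 1982), 348--375, Lecture Notes in Math.\ {\bf 997}, Springer, Berlin, 1983

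\bibitem[MM]{MoMu} S.\ Mori, S.\ Mukai, {\em The uniruledness of the moduli space of curves of genus 11}, Algebraic geometry (Tokyo/Kyoto, 1982), 334--353, Lecture Notes in Math.\ {\bf 1016}, Springer, Berlin, 1983

\bibitem[NT]{NT} S.\ Nagaoka, S.\ Takemori, {\em On theta series attached to the Leech lattice}, arXiv:1412.7606

\bibitem[RR]{RR} M.\ Raum, O.\ K.\ Richter, {\em The structure of Siegel modular forms modulo $p$ and $U(p)$ congruences}, Math.\ Res.\ Lett.\ {\bf 22} (2015), 899--928

\bibitem[T]{T} O.\ Ta\"ibi, {\em Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ {\bf 50} (2017), 269--344

\bibitem[Tai]{Tai} Y.-S.\ Tai, {\em On the Kodaira dimension of the moduli space of abelian varieties}, Invent.\ Math.\ {\bf 68} (1982), 425--439

\bibitem[V]{V} A.\ Verra, {\em A short proof of the unirationality of $\A_5$}, Nederl.\ Akad.\ Wetensch.\ Indag.\ Math.\ {\bf 46} (1984), 339--355

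\bibitem[W]{W} H.\ Wang, {\em The Kodaira dimension and minimal models of $\A_6$}, arXiv:2610.40136

\end{thebibliography}
\end{document}
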